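\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}
\renewcommand\labelenumi{\rm (\roman{enumi})}
\renewcommand\theenumi{\rm (\roman{enumi})}

\title[Abelian groups of composite order]{Abelian groups of composite order \\ acting on rationally connected varieties}
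\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Finite subgroups of the Cremona group $\Cr_n(\CC)$, and of $\Bir(X)$ for a rationally connected variety $X$, are well understood only in small dimensions. This is so even for abelian groups. They were classified for $n=2$ by Blanc \cite{Blanc}; see also \cite{DI}. The case $n=3$ was finished recently by Loginov \cite{L3}, after \cite{L1,LPZ,L4}. To a finite abelian group $A$ with invariant factors $d_i$ he attaches the \textit{complexity}
\[
c(A):=\sum_i\Big(1-\frac1{d_i}\Big),
\]
and he proves that for $n\le 3$ the group $A$ acts faithfully on a rationally connected variety of dimension $n$ if and only if $c(A)\le n$.

Here we ask whether this criterion holds in every dimension. The threefold arguments rely on K3 surfaces and baskets of terminal singularities, which are not available for $n\ge4$. Our first result answers the question, for all $n$, for groups having one arbitrary Sylow subgroup.

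\begin{theorem}\label{main1}
Let $A$ be a finite abelian group such that all its Sylow subgroups, with at most one exception, are generated by two elements. Then $A$ acts faithfully on a rationally connected variety of dimension $n\ge 1$ if and only if $c(A)\le n$.
\end{theorem}

In arbitrary dimension, the closest earlier result is due to Koll\'ar and Zhuang \cite{KZ}: an abelian $p$-group acting faithfully on a rationally connected $n$-fold has rank at most $pn/(p-1)$. Related restrictions on $p$-groups were obtained by Haution \cite{H1,H2}. Such results treat one prime at a time, whereas the inequality $c(A)\le n$ is not a condition on the Sylow subgroups separately (see Example~\ref{ex:four}).

Our second result describes the interaction between different primes. It makes no assumption on the number of generators, and it implies the first one.

\begin{theorem}\label{main2}
Let $X$ be a rationally connected variety of dimension $n\ge1$ and let $A=P\times Q\subset\Bir(X)$ be a finite abelian group, where $P$ is a $p$-group and $|Q|$ is prime to $p$. Let $q_1\ge q_2\ge\cdots$ be the invariant factors of $P$, completed by $1$'s. Then $c(P)\le n$. If moreover
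\begin{equation}\label{eq:near}
c(P)>n-\frac1{q_1}-\frac1{q_2},
\end{equation}
then $c(A)\le n$. More precisely, in this case one of the following holds:
\begin{enumerate}
\item\label{case0} $c(P)=n$ and $Q$ is trivial;
\item\label{case1} $c(P)=n-1/q_1$ and $Q$ is cyclic;
\item\label{case2} $c(P)=n-1/q_1$, $q_1=q_2$, and $Q\simeq(\ZZ/2)^2$.
\end{enumerate}
\end{theorem}

Koll\'ar and Zhuang's bound shows that an abelian subgroup of $\Cr_n(\CC)$ has rank at most $2n$. We obtain the list of subgroups of the two largest ranks.

\begin{corollary}\label{main3}
Let $n\ge3$. Up to isomorphism, the finite abelian subgroups of $\Cr_n(\CC)$ of rank at least $2n-1$ are exactly
\[
(\ZZ/2)^{2n},\qquad \ZZ/2m\times(\ZZ/2)^{2n-2}\ \ (m\ge1),\qquad (\ZZ/4)^2\times(\ZZ/2)^{2n-3}.
\]
No other abelian group of such rank acts faithfully on a rationally connected $n$-fold.
\end{corollary}

We do not settle the question for all abelian groups. For instance, we do not know whether $(\ZZ/6)^5$ acts faithfully on a rationally connected fourfold.

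The idea of the proof is that under the assumption \eqref{eq:near} Euler characteristics on $X$ behave modulo $p$ like those on a curve. The congruences are proved in Sect.~\ref{sect:cong}. In Sect.~\ref{sect:Fano} we combine them with vanishing theorems on a terminal Fano model and get an analog of the Hurwitz inequality $\sum(1-1/e_j)<2$ for quotients of $\PP^1$. Examples showing that the bounds are sharp are given in Sect.~\ref{sect:ex}.

\section{Preliminaries}
The ground field is $\CC$, varieties are irreducible, and $p$ is a fixed prime.

\begin{notation}
\begin{itemize}
\item The invariant factors $d_1,d_2,\dots$ of a finite abelian group are ordered so that $d_{i+1}\mid d_i$, and $d_i=1$ if $i$ exceeds the rank. The $i$-th invariant factor of a subgroup or a quotient divides $d_i$.
\item If $H$ is a group and $\FFF$ is an $H$-equivariant coherent sheaf on a projective scheme $Z$, then $\chi(Z,\FFF)^H:=\sum(-1)^i\dim H^i(Z,\FFF)^H$.
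\item For an invariant divisor $D$, the sheaf $\OOO(D)$ is linearized as a subsheaf of the sheaf of rational functions.
\item The \textit{inertia group} of a subvariety is the subgroup fixing it pointwise.
\end{itemize}
\end{notation}

If a finite abelian group acts faithfully on a smooth variety, then the inertia group of a subvariety of codimension $k$ acts faithfully on the normal space at a general point. Hence it is generated by $k$ elements.

For the equivariant minimal model program we refer to \cite{P:MMP}. An \textit{$A\QQ$-Fano variety} is a projective variety $X$ with terminal singularities and a faithful action of $A$ such that every invariant Weil divisor is $\QQ$-Cartier, $\rk\Pic(X)^A=1$, and $-K_X$ is ample. Such a variety is rationally connected \cite{Zhang}. We use the Kawamata--Viehweg theorem in the following form (see \cite{KM}). Let $f\colon \tilde X\to X$ be a projective morphism with $\tilde X$ smooth, and let $M$ be an $f$-nef and $f$-big $\QQ$-divisor whose fractional part has simple normal crossing support. Then $R^if_*\OOO(K_{\tilde X}+\lceil M\rceil)=0$ for $i>0$.

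\begin{lemma}\label{lem:subadd}
For a subgroup $A'$ of a finite abelian group $A$ we have $c(A)\le c(A')+c(A/A')$.
\end{lemma}

\begin{proof}
Let $e_1\ge e_2\ge\cdots$ be the invariant factors of $A'$ and of $A/A'$ taken together. Lifting generators from $A/A'$, we find a subgroup of $A$ with $k$ generators and of order at least $e_1\cdots e_k$. Hence $e_1\cdots e_k\le d_1\cdots d_k$, with equality for large $k$. Thus the sequence $(\log d_i)$ majorizes $(\log e_i)$. Since the function $1-\exp(-x)$ is concave, the assertion follows from Karamata's inequality.
\end{proof}

\begin{lemma}\label{lem:arith}
Let $A=P\times Q$, where $P$ is an abelian $p$-group with invariant factors $q_i$ and $Q$ is an abelian group of order prime to $p$ with invariant factors $n_i$. Then
\begin{equation}\label{eq:diff}
c(A)-c(P)=\sum_i\frac1{q_i}\Big(1-\frac1{n_i}\Big).
\end{equation}
Let $n$ be an integer such that $c(P)\le n$ and \eqref{eq:near} holds. Then $n-c(P)\in\{0,\,1/q_1\}$. Moreover, $c(A)\le n$ if and only if one of the conditions \ref{case0}--\ref{case2} of Theorem~\ref{main2} holds.
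\end{lemma}

\begin{proof}
The invariant factors of $A$ are $q_in_i$, which gives \eqref{eq:diff}. The number $t:=n-c(P)-1/q_1$ lies in $\frac1{q_2}\ZZ$ and satisfies $-1/q_1\le t<1/q_2$. Hence $t=0$ or $t=-1/q_1$. The first term in \eqref{eq:diff} is less than $1/q_1$. Each non-zero term is at least $1/(2q_1)$, with equality only if $n_i=2$ and $q_i=q_1$. This proves the last assertion.
\end{proof}

\section{Congruences for Euler characteristics}\label{sect:cong}
That the condition $\chi(\OOO_X)=1$ restricts actions of $p$-groups is the idea of \cite{KZ}; see also \cite{ELW,H1}. We need a finer form of it. The proof uses binomial coefficients modulo $p$ in a way familiar from theorems of Chevalley--Warning type, cf.\ \cite{Wilson}.

\begin{lemma}\label{lem:binom}
Let $q$ be a power of $p$, let $x\in\ZZ$, and let $j\ge0$. Then modulo $p$ we have:
\begin{enumerate}
\item\label{b1} $\binom{\lfloor x/q\rfloor}{j}\equiv\binom{x}{qj}$;
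\item\label{b2} $\binom{qx}{j}\equiv\binom{x}{j/q}$ if $q\mid j$, and $\binom{qx}{j}\equiv0$ otherwise;
\item\label{b3} $\sum_{a=0}^{q-1}\binom aj\equiv1$ if $j=q-1$, and this sum is $\equiv0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le z<q$ and $y\in\ZZ$ we have $(1+t)^{qy+z}=(1+t^q)^y(1+t)^z$ in $\mathbb F_p[[t]]$. This gives \ref{b1} and \ref{b2}. The sum in \ref{b3} equals $\binom q{j+1}$.
\end{proof}

\begin{proposition}\label{prop:cong}
Let a finite abelian group $A$ act, with kernel $I$, on a smooth projective variety $Z$ of dimension $d$. Let $H\subset A$ be a subgroup such that $A/H$ is a $p$-group. Let $\FFF$ be an $A$-equivariant vector bundle on which $H\cap I$ acts trivially.
\begin{enumerate}
\item\label{c1} If $c(A/HI)>d$, then $\chi(Z,\FFF)^H\equiv0\pmod p$.
\item\label{c2} If $c(A/HI)\ge d$, then $\chi(Z,\FFF)^H\equiv\rk(\FFF)\cdot\chi(Z,\OOO_Z)^H\pmod p$.
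\end{enumerate}
\end{proposition}

\begin{proof}
Splitting $\FFF$ into summands, we may assume that $I$ acts on it by a character. This character is trivial on $H\cap I$, so it extends to a character of $A$ trivial on $H$. After a twist, which does not change $\chi(Z,\FFF)^H$, the group $I$ acts on $\FFF$ trivially. Replacing $A$ and $H$ with $A/I$ and $HI/I$, we may assume that the action is faithful.

By Hilbert's Theorem 90 the bundle $\FFF$ has a basis of invariant rational sections. It defines an invariant rational section of the flag bundle of $\FFF$. Resolve this section by equivariant blowups; they do not change the cohomology. Then $\FFF$ acquires an equivariant filtration whose factors have the form $\OOO_Z(D)$ with $D$ invariant. So we may assume that $\FFF=\OOO_Z(D)$.

Take a resolution $Y\to Z/A$ such that the normalization $\pi\colon Z'\to Y$ of $Y$ in $\CC(Z)$ is \'etale outside a simple normal crossing divisor. Then $Z'$ has quotient singularities, so the birational morphism $Z'\to Z$ preserves the cohomology of $\FFF$ and of $\OOO_Z$. The pull-back of $D$ to $Z'$ equals $\pi^*D_0$ for a $\QQ$-divisor $D_0$ on $Y$.

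Choose a basis of the character group of $A/H$ whose elements have orders $q_1\ge\dots\ge q_r$, the invariant factors of $A/H$. Let $f_1,\dots,f_r\in\CC(Z)$ be eigenfunctions with these characters, and let $G_i$ be the divisor of $f_i^{q_i}\in\CC(Y)$. The $H$-invariant part of $\pi_*\OOO_{Z'}(\pi^*D_0)$ is the direct sum of its eigensheaves, which are generated at the generic point by the monomials $\prod f_i^{a_i}$. Therefore
\begin{equation}\label{eq:sum}
\chi(Z,\FFF)^H=\sum_{0\le a_i<q_i}\chi\Big(Y,\ \OOO_Y\Big(\Big\lfloor D_0+\sum_i\frac{a_i}{q_i}G_i\Big\rfloor\Big)\Big).
\end{equation}

Write $D_0=\sum\delta_kE_k$ and $G_i=\sum g_{ik}E_k$ with distinct prime divisors $E_k$. By the Riemann--Roch theorem
\[
\chi\Big(Y,\OOO_Y\Big(\sum x_kE_k\Big)\Big)=\sum_{|j|\le d}\gamma_j\prod_k\binom{x_k}{j_k},\qquad \gamma_j\in\ZZ.
\]
Let $q$ be the exponent of $A/H$. Put $y_k:=\lfloor q\delta_k\rfloor$ and $b_i:=qa_i/q_i$. The coefficient of $E_k$ in the divisor in \eqref{eq:sum} equals $\lfloor(y_k+\sum_ig_{ik}b_i)/q\rfloor$. By Lemma~\ref{lem:binom}\ref{b1} the corresponding term of \eqref{eq:sum} is congruent to
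\[
\Phi_y(b):=\sum_{|j|\le d}\gamma_j\prod_k\binom{y_k+\sum_ig_{ik}b_i}{qj_k}.
\]
This is an integer-valued polynomial in $b\in\ZZ^r$ of degree at most $qd$, and its homogeneous part of degree $qd$ does not depend on $y$. Thus
\[
\Phi_y(b)=\sum_m\beta_m(y)\prod_i\binom{b_i}{m_i},\qquad\beta_m(y)\in\ZZ,
\]
where $\beta_m(y)=0$ if $|m|>qd$, and $\beta_m(y)=\beta_m(0)$ if $|m|\ge qd$.

Now sum over all $a$. By Lemma~\ref{lem:binom}\ref{b2} and \ref{b3} only the multi-index $m^*$ with $m_i^*=q(1-1/q_i)$ survives modulo $p$. Hence $\chi(Z,\FFF)^H\equiv\beta_{m^*}(y)$. In the same way, $\chi(Z,\OOO_Z)^H\equiv\beta_{m^*}(0)$. Since $|m^*|=q\,c(A/H)$, both assertions follow.
\end{proof}

\begin{corollary}\label{cor:p}
If an abelian $p$-group $P$ is contained in $\Bir(X)$, where $X$ is rationally connected of dimension $n$, then $c(P)\le n$.
\end{corollary}

\begin{proof}
We may assume that $X$ is smooth and projective and the action is regular. Since $\chi(X,\OOO_X)=1$, we can apply Proposition~\ref{prop:cong}\ref{c1} with $H=\{1\}$.
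\end{proof}

The next statement links $p$ with the other primes.

\begin{proposition}\label{prop:fixed}
In the notation of Theorem~\ref{main2}, assume that $X$ is smooth and projective, the action is regular, and \eqref{eq:near} holds. Let $1\ne g\in Q$. Then $c(P)=n-1/q_1$, and there is a smooth $P$-invariant prime divisor $E\subset X$ such that
\begin{enumerate}
\item $g$ fixes $E$ pointwise;
\item the inertia group of $E$ in $P$ is cyclic of order $q_1$;
\item\label{f3} every $P$-equivariant line bundle on $E$ has Euler characteristic prime to $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $m$ be the order of $g$ and let $\Lambda:=\ZZ[\zeta_m,1/m]$. Note that $p\Lambda\ne\Lambda$. For a component $Z$ of the fixed locus $X^g$, with normal bundle $N$, put
\[
\lambda_Z:=\sum_{i,\,\zeta}(-1)^i\,\zeta\,\big[(\wedge^iN^\vee)_\zeta\big]\in K_0(Z)\otimes\Lambda,
\]
where $(\wedge^iN^\vee)_\zeta$ is the $\zeta$-eigenbundle of $g$. The rank of $\lambda_Z$ is a product of numbers $1-\zeta$ with $\zeta^m=1$ and $\zeta\ne1$, so it is a unit of $\Lambda$. The element $\lambda_Z-\rk\lambda_Z$ is nilpotent. Hence $\lambda_Z$ is invertible, and its inverse is a polynomial over $\Lambda$ in the classes of these eigenbundles.

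Since $H^i(X,\OOO_X)=0$ for $i>0$, the holomorphic Lefschetz formula \cite{AS} reads
\[
1=\sum_Z\chi(Z,\lambda_Z^{-1}).
\]
Components in the same $P$-orbit give equal terms. So some $P$-invariant component $Z$ gives a term that does not lie in $p\Lambda$. The eigenbundles on $Z$ are $P$-equivariant. Therefore $Z$ carries a $P$-equivariant vector bundle $\FFF$ with $\chi(Z,\FFF)\not\equiv0\pmod p$.

Let $k\ge1$ be the codimension of $Z$ and let $I$ be its inertia group in $P$. By Proposition~\ref{prop:cong}\ref{c1} we have $c(P/I)\le n-k$. The group $I$ has $k$ generators, so $c(I)\le\sum_{i\le k}(1-1/q_i)$. By Lemma~\ref{lem:subadd}
\[
c(P)\le c(I)+c(P/I)\le n-\sum_{i\le k}\frac1{q_i}.
\]
Now \eqref{eq:near} gives $k=1$, and Lemma~\ref{lem:arith} gives $c(P)=n-1/q_1$. So we have equalities everywhere: $|I|=q_1$ and $c(P/I)=n-1$. Applying Proposition~\ref{prop:cong}\ref{c2} to $\FFF$, we see that $\chi(Z,\OOO_Z)$ is prime to $p$. Applying it to line bundles, we get \ref{f3} for $E:=Z$.
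\end{proof}

\section{Main reduction}

\begin{proposition}\label{prop:red}
Assume that Theorem~\ref{main2} holds in dimensions less than $n$. Then it holds in dimension $n$, provided that it holds for $A\QQ$-Fano varieties of this dimension.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:p} and Lemma~\ref{lem:arith} we only have to deduce $c(A)\le n$ from \eqref{eq:near}. The equivariant minimal model program \cite{BCHM,P:MMP} allows us to assume that $X$ has a structure of $A$-Mori fiber space $X\to Z$. If $Z$ is a point, then $X$ is an $A\QQ$-Fano variety.

Let $n'':=\dim Z>0$ and $n':=n-n''$. The kernel $A'$ of the action on $Z$ acts faithfully on a general fiber, and $A'':=A/A'$ acts faithfully on $Z$. Both the fiber and the base are rationally connected. Let $P'$ and $P''$ be the Sylow $p$-subgroups of $A'$ and $A''$. By Corollary~\ref{cor:p} the numbers $n'-c(P')$ and $n''-c(P'')$ are non-negative. By Lemma~\ref{lem:subadd} their sum is at most $n-c(P)$, which is less than $1/q_1+1/q_2$.

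The first two invariant factors of $P'$ and of $P''$ do not exceed $q_1$ and $q_2$, respectively. Hence both actions satisfy the assumption \eqref{eq:near} in their own dimensions. So $c(A')\le n'$ and $c(A'')\le n''$, and $c(A)\le n$ by Lemma~\ref{lem:subadd}.
\end{proof}

\section{Terminal Fano varieties}\label{sect:Fano}
In this section $A$ is a finite abelian group and $X$ is an $A\QQ$-Fano variety of dimension $n$. By an \textit{orbit} we mean the reduced sum of all translates of a prime divisor. The components of an orbit have the same inertia group, and only finitely many orbits have non-trivial inertia.

Fix a projective equivariant resolution $f\colon\tilde X\to X$ such that the exceptional locus, together with the proper transforms of these finitely many orbits, is a simple normal crossing divisor $\Sigma$. After blowing up strata we may assume that each orbit in $\Sigma$ is a disjoint union of smooth components. Write
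\[
K_{\tilde X}=f^*K_X+\Delta .
\]
Since $X$ is terminal, the invariant $\QQ$-divisor $\Delta$ has a positive coefficient at every exceptional divisor.

\begin{lemma}\label{lem:term}
For every $f$-exceptional prime divisor $E$ there is an $A$-invariant divisor $D$ on $\tilde X$ such that $H^i(E,\OOO_{\tilde X}(D)|_E)=0$ for all $i$.
\end{lemma}

\begin{proof}
Let $L$ be an invariant ample divisor on $\tilde X$. The divisor $F:=f^*f_*L-L$ is exceptional and $-F$ is $f$-ample. By the negativity lemma $F$ has a positive coefficient at every exceptional divisor.

Let $\bE$ be the orbit of $E$. Take $t_0>0$ such that the coefficient of $\bE$ in $\Delta-t_0F$ is zero. Perturbing the coefficients of the other orbits in $F$, we may assume that no other exceptional divisor has an integral coefficient in $\Delta-t_0F$. For rational $t$ slightly less than $t_0$ put $D:=\lceil\Delta-tF\rceil$. Then $D-\bE=\lceil\Delta-t_0F\rceil$, and $\bE$ has coefficient $0$ in this divisor.

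For $s>0$ we have $\lceil\Delta-sF\rceil=K_{\tilde X}+\lceil-f^*K_X-sF\rceil$. So the higher direct images of $\OOO(D)$ and $\OOO(D-\bE)$ vanish. Since $D$ is exceptional, local sections of $f_*\OOO(D)$ are regular functions on $X$, and so they have no poles along $\bE$. Thus $f_*\OOO(D-\bE)=f_*\OOO(D)$. It follows that $Rf_*(\OOO(D)|_{\bE})=0$. As $E$ is a connected component of $\bE$, the lemma is proved.
\end{proof}

The following is our substitute for the Hurwitz formula. Its proof is a version modulo $p$ of the usual argument bounding the Fano index by the number of roots of the Hilbert polynomial, cf.\ \cite{KO}.

\begin{proposition}\label{prop:Hurwitz}
Let $H\subset A$ be a subgroup such that $A/H$ is a $p$-group of exponent $q$ with $c(A/H)=n-1/q$. Let $B_1,\dots,B_s$ be the orbits on $X$ whose inertia groups in $H$ are non-trivial, and let $e_1,\dots,e_s$ be the orders of these groups. Then
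\[
\sum_{j=1}^s\Big(1-\frac1{e_j}\Big)<2 .
\]
\end{proposition}

\begin{proof}
For an $A$-invariant divisor $D$ on $\tilde X$ put $\varphi(D):=\chi(\tilde X,\OOO(D))^H$. Thus $\varphi(0)=1$.

Let $\bE\subset\Sigma$ be an orbit and let $E$ be one of its components. Denote by $S$ and $I$ the stabilizer and the inertia group of $E$ in $A$. Put $e_{\bE}:=|H\cap I|$ and
\[
u_{\bE}:=[A:HS]\cdot\chi(E,\OOO_E)^{H\cap S}.
\]
The cohomology of $\OOO(D)|_{\bE}$ is induced from that of $\OOO(D)|_E$, so
\begin{equation}\label{eq:step}
\varphi(D)-\varphi(D-\bE)=[A:HS]\cdot\chi\big(E,\OOO(D)|_E\big)^{H\cap S}.
\end{equation}
Let $d_{\bE}$ be the coefficient of $\bE$ in $D$. The cyclic group $I$ acts on $\OOO(D)|_E$ by the $d_{\bE}$-th power of a faithful character. Hence \eqref{eq:step} vanishes if $e_{\bE}\nmid d_{\bE}$.

We claim that \eqref{eq:step} is congruent to $u_{\bE}$ modulo $p$ if $e_{\bE}\mid d_{\bE}$. If $HS\ne A$, both numbers are divisible by $p$. If $HS=A$, then $S/(H\cap S)\simeq A/H$, and the image of $I$ in this group is cyclic of order at most $q$. By Lemma~\ref{lem:subadd}
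\[
c\big(S/(H\cap S)I\big)\ge c(A/H)-\Big(1-\frac1q\Big)=n-1=\dim E .
\]
So the claim follows from Proposition~\ref{prop:cong}\ref{c2}. Consequently, for every invariant divisor $D=\sum d_{\bE}\bE$ supported on $\Sigma$,
\begin{equation}\label{eq:linear}
\varphi(D)\equiv1+\sum_{\bE}u_{\bE}\Big\lfloor\frac{d_{\bE}}{e_{\bE}}\Big\rfloor\pmod p .
\end{equation}

Next we show that $u_{\bE}\equiv0$ if $\bE$ is exceptional. Again we may assume that $HS=A$. Take the line bundle on $E$ given by Lemma~\ref{lem:term} and twist it by a character of $S$ so that $I$ acts trivially. It still has no cohomology. By Proposition~\ref{prop:cong}\ref{c2} we get $\chi(E,\OOO_E)^{H\cap S}\equiv0$.

Now suppose that $\sum(1-1/e_j)\ge2$. Each $B_j$ is numerically equivalent to $-\lambda_jK_X$ with $\lambda_j>0$. We may assume that $e_1\lambda_1\le e_j\lambda_j$ for all $j$. Then
\[
\sum_j(e_j-1)\lambda_j\ge2e_1\lambda_1 .
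\]
For $k=1,2$ put
\[
N_k:=\sum_j(e_j-1)B_j-ke_1B_1,\qquad D_k:=\lceil\Delta+f^*N_k\rceil=K_{\tilde X}+\lceil f^*(N_k-K_X)\rceil .
\]
The divisor $N_k-K_X$ is ample, so $H^i(\tilde X,\OOO(D_k))=0$ for $i>0$.

A non-zero $H$-invariant section of $\OOO(D_k)$ is an $H$-invariant rational function $h$ on $X$ with $\operatorname{div}(h)+N_k\ge0$. Its order along each component of $B_j$ is divisible by $e_j$. Hence $h$ has no poles and vanishes along $B_1$, which is impossible. Thus $\varphi(D_1)=\varphi(D_2)=0$.

On the other hand, let $u$ be the number $u_{\bE}$ for the proper transform $\bE$ of $B_1$. The divisor $D_k$ is supported on $\Sigma$, and the exceptional orbits do not contribute to \eqref{eq:linear}. Therefore $\varphi(D_k)\equiv1-ku$. So $1-u\equiv1-2u\equiv0\pmod p$, a contradiction.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main2}]
The inequality $c(P)\le n$ is Corollary~\ref{cor:p}. Assume \eqref{eq:near}. By Proposition~\ref{prop:red} and induction on $n$ we may assume that $X$ is an $A\QQ$-Fano variety. By Lemma~\ref{lem:arith} it suffices to check that one of \ref{case0}--\ref{case2} holds. If $Q$ is trivial, this follows from the same lemma.

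Let $Q$ be non-trivial and let $f\colon\tilde X\to X$ be as in Sect.~\ref{sect:Fano}. Proposition~\ref{prop:fixed}, applied to $\tilde X$, gives $c(P)=n-1/q_1$. If $Q$ is cyclic, we are in the case \ref{case1}. From now on $Q$ is not cyclic.

Let $P_0\subset P$ be the subgroup of $q_2$-th powers. It is cyclic of order $\nu:=q_1/q_2$. Put $H:=P_0\times Q$. The group $A/H$ has invariant factors $q_2,q_2,q_3,\dots$. So its exponent is $q_2$ and $c(A/H)=n-1/q_2$. Thus Proposition~\ref{prop:Hurwitz} applies to $H$.

Let $C_1,\dots,C_l$ be the maximal cyclic subgroups of $Q$. For a generator of $C_i$ take the divisor $E_i\subset\tilde X$ given by Proposition~\ref{prop:fixed}. By the property \ref{f3} and Lemma~\ref{lem:term} it is not $f$-exceptional.

The inertia group of $E_i$ in $Q$ is cyclic and contains $C_i$, so it equals $C_i$. In particular, the divisors $f(E_i)$ lie in different orbits. The inertia group of $E_i$ in $P$ is cyclic of the maximal order $q_1$. Hence it is a direct factor of $P$ with a complement of exponent $q_2$, and so it contains $P_0$. Therefore the inertia group of $f(E_i)$ in $H$ is $P_0\times C_i$, and Proposition~\ref{prop:Hurwitz} gives
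\begin{equation}\label{eq:final}
\sum_{i=1}^l\Big(1-\frac1{\nu|C_i|}\Big)<2 .
\end{equation}

Every term is at least $1/2$, so $l\le3$. A group is not the union of two proper subgroups, so $l=3$. By \eqref{eq:final} we have $\nu|C_i|=2$ for some $i$. Thus $\nu=1$ and, say, $|C_1|=2$. Since $Q=C_1\cup C_2\cup C_3$,
\[
|Q|\le|C_1|+|C_2|+|C_3|-2=|C_2|+|C_3|\le|Q| .
\]
Hence $C_2$ and $C_3$ have index $2$ and meet trivially. So $|Q|=4$, and we get the case \ref{case2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $c(A)\le n$, then an action is given in Example~\ref{ex:Kummer} below. Conversely, let $A$ act faithfully on a rationally connected $n$-fold. By assumption $A=P\times Q$, where $P$ is a $p$-group and $Q$ is a group of order prime to $p$ with two generators. If \eqref{eq:near} holds, we apply Theorem~\ref{main2}. Otherwise \eqref{eq:diff} gives
\[
c(A)\le c(P)+\frac1{q_1}+\frac1{q_2}\le n.\qedhere
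\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
Let $A$ have rank at least $2n-1$ and act faithfully on a rationally connected $n$-fold. Take a Sylow $p$-subgroup $P$ of the same rank. Then $(2n-1)(1-1/p)\le c(P)\le n$, so $p=2$ because $n\ge3$. Further,
\[
c(P)\ge2-\frac1{q_1}-\frac1{q_2}+\frac{2n-3}2>n-\frac1{q_1}-\frac1{q_2}.
\]
Hence $c(A)\le n$ by Theorem~\ref{main2}.

If the rank is at least $2n$, this forces $A\simeq(\ZZ/2)^{2n}$. If the rank is $2n-1$, then the non-trivial invariant factors $d_i$ are even and $\sum(1/2-1/d_i)\le1/2$. So either at most one of them exceeds $2$, or exactly two do and both are equal to $4$. All these groups act on rational varieties by Example~\ref{ex:rational}.
\end{proof}

\section{Examples}\label{sect:ex}
The first example is the standard Kummer construction. The Fermat type threefolds of \cite{LPZ} are of this kind.

\begin{example}\label{ex:Kummer}
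Let $A$ have non-trivial invariant factors $d_1\ge\dots\ge d_r$, $r\ge 1$, and let $c(A)\le n$. Take hyperplanes $H_i=\{\ell_i=0\}\subset\PP^n$, $0\le i\le r$, in general position. Let $X$ be the normalization of $\PP^n$ in the field obtained by adjoining all the roots $(\ell_i/\ell_0)^{1/d_i}$.

Then $X\to\PP^n$ is a Galois cover with group $A$. Its ramification index is $d_i$ over $H_i$ for $i\ge1$, and $d_1$ over $H_0$. The divisor
\[
B:=\Big(1-\frac1{d_1}\Big)H_0+\sum_{i=1}^r\Big(1-\frac1{d_i}\Big)H_i
\]
has degree $c(A)+1-1/d_1<n+1$, and the pair $(\PP^n,B)$ is klt. Since $K_X$ is the pull-back of $K_{\PP^n}+B$, the variety $X$ is a klt Fano variety. It is rationally connected by \cite{Zhang}.

In particular, by Lemma~\ref{lem:arith} every group allowed by the cases \ref{case0}--\ref{case2} of Theorem~\ref{main2} does occur.
\end{example}

\begin{example}\label{ex:rational}
The groups $\ZZ/2m$ and $(\ZZ/2)^2$ act faithfully on $\PP^1$. The group $(\ZZ/4)^2\times\ZZ/2$ acts diagonally and faithfully on the del Pezzo surface
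\[
S=\{w^2=x^4+y^4+z^4\}\subset\PP(1,1,1,2).
\]
Hence the groups of Corollary~\ref{main3} act faithfully on $(\PP^1)^n$ or on $S\times(\PP^1)^{n-2}$.
\end{example}

\begin{example}\label{ex:four}
The groups
\[
(\ZZ/6)^2\times(\ZZ/2)^5\qquad\text{and}\qquad(\ZZ/12)^2\times(\ZZ/4)^3
\]
have complexities $25/6$ and $49/12$. By Theorem~\ref{main1} neither acts faithfully on a rationally connected fourfold, and so neither embeds into $\Cr_4(\CC)$. On the other hand, each of their Sylow subgroups has complexity less than $4$ and acts faithfully on such a fourfold by Example~\ref{ex:Kummer}.
\end{example}

\end{document}
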